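\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\ev}{\mathrm e}
\newcommand{\od}{\mathrm o}

\title[Rigid Talenti inequalities by polarisation]{A short proof of the rigid Talenti inequalities for bulk-surface systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the rigid Talenti inequalities of Gentile, Mazari-Fouquer \& Prunier for Robin problems and bulk-surface systems in the ball. They state that cap symmetrisation of the sources and potentials increases the convex means of the solution on spheres, and that an $L^p$ norm, $1<p<\infty$, is preserved only when the data are already symmetric about a common axis. We split every function into its even and odd parts with respect to a hyperplane. Polarisation then replaces the odd part by its modulus, so that the inequality reduces to the weak maximum principle in a half-ball, and the equality case to the strong one. The scalar equation and the system are treated at once, and no earlier comparison theorem is used.
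\end{abstract}

\maketitle

\section{Introduction}

\subsection{Scope of the paper}

Let $\B$ be the open unit ball of $\R^d$, $d\geq2$, and let $\Sigma:=\partial\B$, with outer normal $\nu$ and Laplace--Beltrami operator $\Delta_\Sigma$. For $\beta>0$, consider the system
\begin{equation}\label{Eq:System}
\begin{cases}
-\Delta u-m_1u=f&\text{in }\B,\\
\partial_\nu u+\beta u=w&\text{on }\Sigma,\\
-\Delta_\Sigma w+m_2w=g&\text{on }\Sigma,
\end{cases}
\end{equation}
and the scalar problem obtained by dropping the last equation and prescribing $w$. Motivated by the optimal distribution of resources for a population living in a domain and on its boundary, Gentile, Mazari-Fouquer \& Prunier \cite[Theorem 1]{GMP} showed that $u$ becomes more concentrated when the data are rearranged on each sphere, and they characterised the case of equality. The purpose of this note is to prove their theorem by an elementary argument.

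\medskip
\textbf{The structure that we use}

Both problems can be written as $z=K(az+h)$, where $z=(u,w)$, $a$ collects the potentials, $h$ collects the sources, and $K$ is a Green operator that commutes with reflections. This operator preserves non-negative functions. It also preserves odd functions that are non-negative on one side of a hyperplane through the origin. These two properties drive the whole proof.

\subsection{Main results and methods}

We write $\mathbb S_r$ for the sphere of radius $r$ centred at the origin, and $x_1:=x\cdot e_1$.

\begin{definition}[Cap symmetrisation]
Let $\psi\geq0$ be a bounded measurable function on $\mathbb S_r$. Then $\psi^\sharp$ (respectively $\psi_\sharp$) is the non-decreasing (respectively non-increasing) function of $x_1$ on $\mathbb S_r$ that has the same distribution as $\psi$. Functions on $\B$ are symmetrised sphere by sphere.
\end{definition}

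\begin{definition}[Comparison on spheres]
For non-negative $u,v\in L^\infty(\B)$, the notation $u\preceq v$ means that, for a.e. $r\in(0,1)$,
\[
\int_{\mathbb S_r}\Phi(u)\leq\int_{\mathbb S_r}\Phi(v)\quad\text{for every convex non-decreasing }\Phi:\R\to\R.
\]
\end{definition}

This is one of the three equivalent definitions listed in \cite{GMP}; see also \cite[Chapter 10]{Baernstein}. We denote by $\lambda_1^\beta(m)$ the lowest eigenvalue of $-\Delta-m$ under the boundary condition $\partial_\nu u+\beta u=0$. Solutions are weak $W^{1,2}$ solutions. When the data are bounded, so are the solutions, by standard elliptic regularity (see \cite[Chapter 8]{GT} and \cite{Nittka}).

\begin{theorem}[Rigid Talenti inequalities, \cite{GMP}]\label{Th:Main}
Let $\beta>0$, and let $f,m_1\in L^\infty(\B)$ be non-negative with $\lambda_1^\beta(m_1)>0$. Let $w$ and $\tilde w$ be given in one of the following ways.

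\smallskip
\noindent\textbf{(i) Scalar equations:} $w\in L^\infty(\Sigma)$ is non-negative and $\tilde w:=w^\sharp$.

\smallskip
\noindent\textbf{(ii) Coupled system:} $g,m_2\in L^\infty(\Sigma)$ are non-negative, $m_2\not\equiv0$, and
\[
-\Delta_\Sigma w+m_2w=g,\qquad-\Delta_\Sigma\tilde w+(m_2)_\sharp\tilde w=g^\sharp\qquad\text{on }\Sigma.
\]
Let $u$ and $v\geq0$ solve
\begin{equation}\label{Eq:Bulk}
\begin{cases}
-\Delta u-m_1u=f&\text{in }\B,\\
\partial_\nu u+\beta u=w&\text{on }\Sigma,
\end{cases}
\qquad\text{and}\qquad
\begin{cases}
-\Delta v-m_1^\sharp v=f^\sharp&\text{in }\B,\\
\partial_\nu v+\beta v=\tilde w&\text{on }\Sigma.
\end{cases}
\end{equation}
Then $u\geq 0$ and
\[u\preceq v.\]
If moreover $\|u\|_{L^p(\B)}=\|v\|_{L^p(\B)}$ for some $p\in(1,\infty)$, then, after composing $u$, $w$ and the data with one and the same rotation,
\[
u=u^\sharp=v,\qquad f=f^\sharp,\qquad w=w^\sharp=\tilde w,
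\]
and $m_1=m_1^\sharp$ unless $f\equiv0$ and $w\equiv0$. In case (ii) we also have $g=g^\sharp$, and $m_2=(m_2)_\sharp$ unless $g\equiv0$.
\end{theorem}

\begin{remark}[About the statement]
Item (i) of \cite[Theorem 1]{GMP} is case (i) with $m_1=0$, and item (ii) is case (ii). We have written out three provisos that are implicit there and without which the statement is undefined or false.
\begin{itemize}
\item The relation $u\preceq v$ presupposes $v\geq0$. Testing with the negative part of $v$ shows that this is automatic when $\lambda_1^\beta(m_1^\sharp)>0$, and hence when $\|m_1\|_{L^\infty}<\lambda_1^\beta(0)$.
\item If $m_2\equiv0$, the surface equations force $g\equiv0$ and leave $w,\tilde w$ as arbitrary constants. When the same non-negative constant is chosen for both, case (i) applies.
\item If $g\equiv0$, then $w\equiv0$ whatever $m_2$ is. If $f\equiv0$ and $w\equiv0$, then $u\equiv0$ whatever $m_1$ is. No symmetry of the corresponding potential can follow in these cases.
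\end{itemize}
\end{remark}

The proof has two ingredients. The first is that polarising the data with respect to a half-space increases the even part of the solution and the modulus of its odd part (Lemma \ref{Le:TwoPoint}). The second is the classical approximation of cap symmetrisation by polarisations, which we prove in Lemma \ref{Le:Approx}. Together they give $u\preceq v$. If the $L^p$ norms agree, then no polarisation can increase the norm of $u$, and the strong maximum principle shows that the data are already polarised towards the centre of mass of $u$.

\subsection{Bibliographical references}

\textbf{Talenti inequalities with Robin conditions.}
Comparison with a symmetrised problem goes back to Talenti \cite{Talenti}. Robin conditions were treated by Alvino, Nitsch \& Trombetti \cite{ANT} for the Schwarz rearrangement, and by Langford \cite{Langford} for cap symmetrisation, using Baernstein's star function.

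The proof in \cite{GMP} starts from Langford's theorem. It reaches non-zero $w$ by concentrating sources in thin annuli, non-zero $m_1$ by monotone iteration, and the system through a Talenti inequality on the sphere. Its rigidity part uses the extreme points of a class of rearrangements, a refined subharmonicity lemma, and the equality cases of the P\'olya--Szeg\H{o} and Hardy--Littlewood inequalities. Of these tools we keep only the monotone iteration. In particular, the case $m_1=0$, $w=0$ of our argument reproves Langford's theorem in the ball for bounded $f\geq0$ and $\beta>0$, as well as its equality case \cite[Theorem 2]{GMP}.

\medskip
\textbf{Polarisation.}
The closest work in terms of method is that of Brock \& Solynin \cite{BS}. Following an approach of Solynin, they compare a Dirichlet problem with its polarisation through the maximum principle, and then pass to the Steiner symmetrisation. We follow this scheme, with a variant of their two-point inequalities. Lemma \ref{Le:Approx} is known \cite{SW,VS}, and its proof is the compactness argument of Baernstein \& Taylor \cite{BT}.

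Betsakos used polarisation for equality cases in heat kernel inequalities \cite{Betsakos08} and for harmonic extensions in the ball \cite{Betsakos14}, and Papadimitriou \cite{Papadimitriou} used it for one-dimensional Robin problems. Detecting axial symmetry by reflections is also standard; see the survey \cite{Weth}. Passing to sums and differences so that all coefficients become non-negative is familiar from Ginibre's proof of correlation inequalities \cite{Ginibre}. What this note adds is a formulation in which one such computation covers the bulk, the surface and both potentials, and also yields the equality case.

\medskip
\textbf{Structure of the paper.}
Section \ref{Se:Prelim} contains the fixed point formulation and three lemmas. The comparison is proved in Section \ref{Se:Comparison} and the rigidity in Section \ref{Se:Rigidity}.

\section{Polarisation and Talenti comparison principles}

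\subsection{Preliminary material}\label{Se:Prelim}

\textbf{A single equation.}
Let $X:=\B\cup\Sigma$, and let $\mu$ be the sum of the Lebesgue measure on $\B$ and the surface measure on $\Sigma$. An element of $L^2(\mu)$ is thus a pair made of a bulk and a surface function, and $\sharp$ acts on both components. The only property of $\sharp$ that we quote is its non-expansivity,
\begin{equation}\label{Eq:Contraction}
\|\varphi^\sharp-\psi^\sharp\|_{L^2(\mu)}\leq\|\varphi-\psi\|_{L^2(\mu)},
\end{equation}
which holds on each sphere (see \cite[Chapter 7]{Baernstein}). Equalities and inequalities between functions are meant $\mu$-a.e.

In case (ii), put $M:=\|m_2\|_{L^\infty}>0$. For $(F,G)\in L^2(\mu)$ define $K(F,G):=(U,W)$, where
\[
W:=G\ \text{ in case (i)},\qquad W:=(M-\Delta_\Sigma)^{-1}G\ \text{ in case (ii)},
\]
and $U$ solves $-\Delta U=F$ in $\B$, $\partial_\nu U+\beta U=W$ on $\Sigma$. That is,
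\begin{equation}\label{Eq:Weak}
\int_\B\nabla U\cdot\nabla\varphi+\beta\int_\Sigma U\varphi=\int_\B F\varphi+\int_\Sigma W\varphi\qquad\text{for all }\varphi\in W^{1,2}(\B).
\end{equation}
By the Lax--Milgram theorem, $K$ is a bounded linear operator on $L^2(\mu)$, and by uniqueness it commutes with rotations and reflections. Define the bounded non-negative functions
\[
a:=(m_1,0),\ \ h:=(f,w)\ \text{ in case (i)},\qquad a:=(m_1,M-m_2),\ \ h:=(f,g)\ \text{ in case (ii)}.
\]
Since $(M-m_2)^\sharp=M-(m_2)_\sharp$, the pairs $z:=(u,w)$ and $\tilde z:=(v,\tilde w)$ of Theorem \ref{Th:Main} satisfy
\begin{equation}\label{Eq:Fixed}
z=K(az+h),\qquad\tilde z=K(a^\sharp\tilde z+h^\sharp).
\end{equation}
The first equation has no other solution, because $\lambda_1^\beta(m_1)>0$ and, in case (ii), $-\Delta_\Sigma+m_2$ is coercive. Moreover $\tilde z$ is bounded and non-negative: $v\geq 0$ by assumption, and in case (ii) we get $\tilde w\geq0$ by testing its equation with its negative part.

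\medskip
\textbf{Even and odd parts.}
Let $\mathcal H$ be the set of half-spaces $H=\{x\cdot n>0\}$ with $|n|=1$ and $n_1>0$. Given $H\in\mathcal H$, let $\sigma x:=x-2(x\cdot n)n$ be the reflection in $\partial H$, and set
\[
\psi_\ev:=\tfrac12(\psi+\psi\circ\sigma),\qquad\psi_\od:=\tfrac12(\psi-\psi\circ\sigma).
\]
The \emph{polarisation} $\psi^H$ equals $\max(\psi,\psi\circ\sigma)$ on $H$ and $\min(\psi,\psi\circ\sigma)$ elsewhere. Equivalently,
\begin{equation}\label{Eq:Polar}
(\psi^H)_\ev=\psi_\ev\quad\text{and}\quad(\psi^H)_\od=|\psi_\od|\qquad\text{on }H.
\end{equation}
Polarisation preserves the distribution of $\psi$ on each sphere, so $(\psi^H)^\sharp=\psi^\sharp$. It is non-expansive in $L^2(\mu)$, by \eqref{Eq:Polar} and the identity $\int\psi^2d\mu=2\int_H(\psi_\ev^2+\psi_\od^2)\,d\mu$. Finally, we write
\[
\varphi\lhd\psi\qquad\text{if}\qquad|\varphi_\ev|\leq\psi_\ev\quad\text{and}\quad|\varphi_\od|\leq\psi_\od\quad\text{on }H.
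\]

\begin{lemma}[Maximum principle]\label{Le:MP}
Let $q\in L^2(\mu)$ and $H\in\mathcal H$.
\begin{enumerate}
\item If $q\geq0$, then $Kq\geq0$.
\item If $q$ is odd and $q\geq0$ on $H$, then $Kq\geq0$ on $H$. If in addition $q\neq0$, then $Kq>0$ a.e. in $\B\cap H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $q=(F,G)$ and $Kq=(U,W)$. For (1), test the surface equation (if there is one) with the negative part $W_-$, and then \eqref{Eq:Weak} with $U_-$.

For (2), the functions $U$ and $W$ are odd. Odd $W^{1,2}$ functions have zero trace on $\partial H$, so we may test with $W_-\mathbf 1_H$ and $U_-\mathbf 1_H$ instead. This gives $W\geq0$ and $U\geq0$ on $H$. Thus $U$ is non-negative and superharmonic in the connected set $\B\cap H$, where it is either positive a.e. or identically zero. In the latter case $U=0$ in $\B$ by oddness. Then \eqref{Eq:Weak} gives $F=0$ and $W=0$, whence $q=0$.
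\end{proof}

We call a Borel set $A\subset X$ \emph{radial} if it is invariant under rotations.

\begin{lemma}[Two-point comparison]\label{Le:TwoPoint}
Let $H\in\mathcal H$, and let $\varphi\lhd\psi$ in $L^2(\mu)$.
\begin{enumerate}
\item For all bounded $a,h\geq0$ we have $K(a\varphi+h)\lhd K(a^H\psi+h^H)$.
\item For all radial $A$ and $t\in\R$ we have $\int_A(\varphi-t)_+\,d\mu\leq\int_A(\psi-t)_+\,d\mu$.
\item If $\varphi,\psi$ are bounded and $1<p<\infty$, then $\|\varphi\|_{L^p(\B)}\leq\|\psi\|_{L^p(\B)}$, and equality implies $|\varphi_\od|=\psi_\od$ in $\B\cap H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $P:=a\varphi+h$ and $Q:=a^H\psi+h^H$. By \eqref{Eq:Polar}, on $H$,
\begin{equation}\label{Eq:Product}
\begin{aligned}
P_\ev&=a_\ev\varphi_\ev+a_\od\varphi_\od+h_\ev,&\qquad Q_\ev&=a_\ev\psi_\ev+|a_\od|\psi_\od+h_\ev,\\
P_\od&=a_\ev\varphi_\od+a_\od\varphi_\ev+h_\od,&\qquad Q_\od&=a_\ev\psi_\od+|a_\od|\psi_\ev+|h_\od|.
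\end{aligned}
\end{equation}
Since $a_\ev,h_\ev\geq0$, the triangle inequality gives $P\lhd Q$. The operator $K$ commutes with taking even and odd parts. Applying Lemma \ref{Le:MP}(1) to $Q_\ev\pm P_\ev$ and Lemma \ref{Le:MP}(2) to $Q_\od\pm P_\od$, we obtain (1).

For (2) and (3), write
\[
\int_A\Phi(\varphi)\,d\mu=\int_{A\cap H}\Psi(\varphi_\ev,\varphi_\od)\,d\mu,\qquad\Psi(s,\tau):=\Phi(s+\tau)+\Phi(s-\tau).
\]
For $\Phi=(\cdot-t)_+$, the function $\Psi$ is non-decreasing in $s$. It is even and convex in $\tau$, hence non-decreasing in $|\tau|$. For $\Phi=|\cdot|^p$, it is even and strictly convex in each variable, hence strictly increasing in $|s|$ and in $|\tau|$.
\end{proof}

\begin{lemma}[Approximation by polarisations]\label{Le:Approx}
Let $a,h\geq0$ be bounded, and let $\mathcal O$ be the set of pairs obtained from $(a,h)$ by finitely many operations $(a',h')\mapsto(a'^H,h'^H)$ with $H\in\mathcal H$. Then $(a^\sharp,h^\sharp)$ lies in the closure of $\mathcal O$ in $L^2(\mu)^2$.

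In particular, if a bounded $\psi\geq0$ satisfies $\psi_\od\geq0$ on $H$ for every $H\in\mathcal H$, then $\psi=\psi^\sharp$.
\end{lemma}

\begin{proof}
Polarisations and $\sharp$ are non-expansive, and Lipschitz functions on $X$ are dense in $L^2(\mu)$. We may therefore assume that $a$ and $h$ are $L$-Lipschitz on $X$. This property survives polarisation, because the maximum and the minimum of $\psi$ and $\psi\circ\sigma$ are $L$-Lipschitz when $\psi$ is, and they agree on $\partial H$.

By the Arzel\`a--Ascoli theorem, the uniform closure of $\mathcal O$ is compact. It is stable under polarisation, and on each sphere the components of its elements have the same distributions as $a$ and $h$. Let $(a',h')$ maximise $\int x_1(a'+h')\,d\mu$ over this closure. The odd part of $x_1$ is $n_1(x\cdot n)$, so for every $H\in\mathcal H$ we have
\[
0\geq\int x_1\big(a'^H+h'^H-a'-h'\big)\,d\mu=2n_1\int_H(x\cdot n)\big(|a'_\od|-a'_\od+|h'_\od|-h'_\od\big)\,d\mu.
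\]
By continuity, $a'_\od\geq0$ and $h'_\od\geq0$ everywhere on $X\cap H$.

Now let $x,y\in X$ with $|x|=|y|$ and $x_1>y_1$. The choice $n=(x-y)/|x-y|$ gives $H\in\mathcal H$, $x\in H$ and $\sigma x=y$. Hence $a'(x)\geq a'(y)$ and $h'(x)\geq h'(y)$. Being continuous, $a'$ and $h'$ are therefore non-decreasing functions of $x_1$ on each sphere, so that $(a',h')=(a^\sharp,h^\sharp)$.

For the last assertion, take $(a,h)=(\psi,0)$, for which $\mathcal O$ is a single point.
\end{proof}

\subsection{Proof of Theorem \ref{Th:Main}: the comparison}\label{Se:Comparison}

For bounded $a,h\geq0$, define
\[
z_0[a,h]:=0,\qquad z_{k+1}[a,h]:=K\big(a\,z_k[a,h]+h\big).
\]
This sequence is non-decreasing by Lemma \ref{Le:MP}(1), and we call its pointwise limit $z[a,h]$. By Lemma \ref{Le:TwoPoint}(1) and induction,
\begin{equation}\label{Eq:Key}
z_k[a,h]\lhd z_k[a^H,h^H]\qquad\text{for all }k\geq0\text{ and }H\in\mathcal H.
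\end{equation}

\begin{proposition}\label{Pr:Comparison}
Let $a,h,\tilde z\geq0$ be bounded, with $\tilde z=K(a^\sharp\tilde z+h^\sharp)$. Then $z[a,h]$ is a bounded solution of $z=K(az+h)$, and
\begin{equation}\label{Eq:Comparison}
\int_A\big(z[a,h]-t\big)_+\,d\mu\leq\int_A(\tilde z-t)_+\,d\mu\qquad\text{for all radial }A\text{ and all }t\in\R.
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{Le:MP}(1) and induction, $0\leq z_k[a^\sharp,h^\sharp]\leq\tilde z$. Let $(a_j,h_j)\in\mathcal O$ converge to $(a^\sharp,h^\sharp)$ in $L^2(\mu)^2$, as provided by Lemma \ref{Le:Approx}. In $L^2(\mu)$ norms,
\[
\big\|a_jz_k[a_j,h_j]-a^\sharp z_k[a^\sharp,h^\sharp]\big\|\leq\|a\|_{L^\infty}\big\|z_k[a_j,h_j]-z_k[a^\sharp,h^\sharp]\big\|+\|\tilde z\|_{L^\infty}\|a_j-a^\sharp\|.
\]
Since $K$ is bounded, induction on $k$ shows that $z_k[a_j,h_j]\to z_k[a^\sharp,h^\sharp]$ in $L^2(\mu)$ as $j\to\infty$.

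The functional $I(\varphi):=\int_A(\varphi-t)_+\,d\mu$ is continuous on $L^2(\mu)$. Repeated use of \eqref{Eq:Key} and Lemma \ref{Le:TwoPoint}(2) gives
\[
I\big(z_k[a,h]\big)\leq I\big(z_k[a_j,h_j]\big)\xrightarrow[j\to\infty]{}I\big(z_k[a^\sharp,h^\sharp]\big)\leq I(\tilde z).
\]
The choice $A=X$, $t=\|\tilde z\|_{L^\infty}$ shows that $z_k[a,h]\leq\|\tilde z\|_{L^\infty}$. Hence $z_k[a,h]\to z[a,h]$ in $L^2(\mu)$, and we can let $k\to\infty$ both in the recursion and in the inequality.
\end{proof}

\begin{proof}[Proof of the comparison result]
Apply Proposition \ref{Pr:Comparison} to \eqref{Eq:Fixed}. By uniqueness, $(u,w)=z[a,h]\geq0$. As the radial set $A\subset\B$ in \eqref{Eq:Comparison} is arbitrary, for a.e. $r\in(0,1)$ we have
\[
\int_{\mathbb S_r}(u-t)_+\leq\int_{\mathbb S_r}(v-t)_+
\]
for all rational $t$, and then for all $t$ by continuity. Every convex non-decreasing $\Phi$ can be written on $[0,\infty)$ as $\Phi(s)=\Phi(0)+\int_{[0,\infty)}(s-t)_+\,d\gamma(t)$ for some non-negative measure $\gamma$. Thus $u\preceq v$.
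\end{proof}

\subsection{Proof of Theorem \ref{Th:Main}: the rigidity}\label{Se:Rigidity}

\begin{proof}[Proof of the rigidity result]
Assume that $\|u\|_{L^p(\B)}=\|v\|_{L^p(\B)}$ with $1<p<\infty$. Rotating the data rotates $z=(u,w)$ and leaves the symmetrised problem unchanged. We choose the rotation so that
\begin{equation}\label{Eq:Centre}
\int_\B x\,u(x)\,dx=c\,e_1\qquad\text{with }c\geq0.
\end{equation}
Fix $H=\{x\cdot n>0\}\in\mathcal H$.

\medskip
\textbf{Step 1: polarisation does not increase the norm.}
The pair $(a^H,h^H)$ has the same symmetrisation as $(a,h)$, so Proposition \ref{Pr:Comparison} applies to it with the same $\tilde z$. Thus $Z=(U,W):=z[a^H,h^H]$ is bounded, $Z=K(a^HZ+h^H)$, and $U\preceq v$ as above. Letting $k\to\infty$ in \eqref{Eq:Key} gives $z\lhd Z$. By Lemma \ref{Le:TwoPoint}(3),
\[
\|u\|_{L^p(\B)}\leq\|U\|_{L^p(\B)}\leq\|v\|_{L^p(\B)}.
\]
Both inequalities are therefore equalities, and the same lemma yields
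\begin{equation}\label{Eq:Modulus}
|u_\od|=U_\od\quad\text{in }\B\cap H.
\end{equation}

\medskip
\textbf{Step 2: the data are already polarised.}
Let $q:=(a^HZ+h^H)_\od-(az+h)_\od$, so that $q$ is odd and $Kq=Z_\od-z_\od$. By \eqref{Eq:Product},
\begin{equation}\label{Eq:q}
q=a_\ev\big(Z_\od-z_\od\big)+\big(|a_\od|Z_\ev-a_\od z_\ev\big)+\big(|h_\od|-h_\od\big)\qquad\text{on }H,
\end{equation}
and the three terms are non-negative because $z\lhd Z$.

Suppose that $q\neq0$. Lemma \ref{Le:MP}(2) gives $u_\od<U_\od$ a.e. in $\B\cap H$, which by \eqref{Eq:Modulus} means that $u_\od<0$ there. This contradicts \eqref{Eq:Centre}, since
\[
0\leq c\,n_1=\int_\B(x\cdot n)\,u=2\int_{\B\cap H}(x\cdot n)\,u_\od.
\]
Hence $q=0$. It follows that $z_\od=Z_\od$ and that each term in \eqref{Eq:q} vanishes, so
\begin{equation}\label{Eq:Signs}
z_\od\geq0,\qquad h_\od\geq0,\qquad a_\od z_\ev\geq0\qquad\text{on }H.
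\end{equation}

\medskip
\textbf{Step 3: conclusion.}
As \eqref{Eq:Signs} holds for every $H\in\mathcal H$, Lemma \ref{Le:Approx} gives $z=z^\sharp$ and $h=h^\sharp$. This means that $u=u^\sharp$, $w=w^\sharp$, $f=f^\sharp$ and, in case (ii), $g=g^\sharp$.

In case (i) we already have $w=\tilde w$. In case (ii), if $g\equiv0$, then $w=\tilde w=0$. If $g\not\equiv0$, then $w>0$ on $\Sigma$ by the strong maximum principle, so \eqref{Eq:Signs} gives $a_\od\geq0$ on $\Sigma\cap H$ for all $H\in\mathcal H$. Lemma \ref{Le:Approx}, applied to $a\mathbf 1_\Sigma$, yields $m_2=(m_2)_\sharp$. The two surface problems then coincide, and again $w=\tilde w$.

If $f\equiv0$ and $w\equiv0$, then $u=0$, and $v=0$ by equality of the norms. Otherwise $u$ is non-negative, superharmonic and not identically zero, hence positive in $\B$. The same argument, applied to $a\mathbf 1_\B$, yields $m_1=m_1^\sharp$. The two problems in \eqref{Eq:Bulk} then coincide, and $u=v$ because $\lambda_1^\beta(m_1)>0$.
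\end{proof}

\end{document}
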